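\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\new}{\mathrm{new}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

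\begin{document}
\title[Ramanujan congruences]{Ramanujan-style congruences to an arbitrary modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integers $n$ modulo which the Eisenstein series of weight $k$, prime level $p$ and Atkin-Lehner sign $\varepsilon$ is congruent to a form in the new subspace with the same sign. For prime $n$, this removes every auxiliary hypothesis from a theorem of Kumar-Kumari-Moree-Singh. For $k\ge4$ we prove the same criterion at every squarefree level, for all $n$ coprime to the denominator of the Bernoulli number $B_k$. We also show that, for each such $k$ and each prime dividing this denominator, the criterion fails at some level with three prime factors.
\end{abstract}
\maketitle

\section{Introduction}
For even $k\ge2$, write
$$E_k(z)=-\frac{B_k}{2k}+\sum_{m\ge1}\sigma_{k-1}(m)e^{2\pi imz}$$
for the Eisenstein series of level one. Ramanujan's congruence $\Delta\equiv E_{12}\pmod{691}$ reflects the fact that $691$ divides the constant term of $E_{12}$. Datskovsky-Guerzhoy \cite{dagu} found its analogue in other weights. At prime level, congruences of this kind were obtained by Mazur \cite{maz} in weight two, and by Billerey-Menares \cite{bime}, Dummigan-Fretwell \cite{dufr} and Gaba-Popa \cite{gapo} in higher weight.

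Let $N>1$ be squarefree, and let $\varepsilon=(\varepsilon_p)_{p\mid N}$ be a system of signs, extended multiplicatively to the divisors of $N$. We write $M_k^\varepsilon(N)\supset S_k^\varepsilon(N)\supset S_k^\varepsilon(N)^{\new}$ for the spaces of modular forms, cusp forms and new cusp forms on $\Gamma_0(N)$ on which each Atkin-Lehner involution $W_p$ acts as $\varepsilon_p$. Throughout, $k=2$ is allowed only if $N$ is prime and $\varepsilon=-1$. Then
$$E_{k,N}^\varepsilon(z):=\sum_{d\mid N}\varepsilon_d\,d^{k/2}E_k(dz)$$
lies in $M_k^\varepsilon(N)$. Put $\alpha_p=1+\varepsilon_pp^{k/2}$, $\beta_p=1+\varepsilon_pp^{k/2-1}$ and
$$\cN_{k,N}^\varepsilon:=\gcd\Big(\text{numerator of }\frac{B_k}{2k}\prod_{p\mid N}\alpha_p,\ \ \alpha_p\beta_p\ \text{ for }p\mid N\Big).$$
In this notation, the main theorem of Kumar-Kumari-Moree-Singh reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{kkms}}]\label{old}
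Let $p$ and $\ell\ge\max\{5,k-1\}$ be primes with $p\not\equiv-1\pmod\ell$. Some newform in $S_k^\varepsilon(p)$ is congruent to $E_{k,p}^\varepsilon$ modulo a prime above $\ell$ if and only if $\ell\mid\cN_{k,p}^\varepsilon$.
\end{thm}

Our aim is to show that $\cN_{k,p}^\varepsilon$ is the exact modulus of congruence, and to find out how far this remains true at squarefree level.

\subsection{Strengthening of Theorem \ref{old}}
\begin{thm}\label{prime}
Let $k\ge2$ be even, $p$ a prime and $\varepsilon\in\{\pm1\}$, with $\varepsilon=-1$ if $k=2$. For every integer $n\ge1$, the following are equivalent:
\begin{itemize}
\item[$(1)$] $n\mid\cN_{k,p}^\varepsilon$;
\item[$(2)$] some $f\in S_k^\varepsilon(p)^{\new}$ with integer coefficients satisfies $f\equiv E_{k,p}^\varepsilon\pmod n$.
\end{itemize}
If $n=\ell$ is any prime, they are also equivalent to:
\begin{itemize}
\item[$(3)$] some newform in $S_k^\varepsilon(p)$ is congruent to $E_{k,p}^\varepsilon$ modulo a prime above $\ell$.
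\end{itemize}
\end{thm}

There are three gains over Theorem \ref{old}.
\begin{itemize}
\item[(a)] There is no lower bound on $\ell$. The primes $2$ and $3$ are included.
\item[(b)] The case $p\equiv-1\pmod\ell$ is included.
\item[(c)] The modulus is arbitrary, so the exact power of each prime is found.
\end{itemize}
For $\ell\ge5$ dividing neither the numerator nor the denominator of $B_k/2k$, the restrictions in (a) and (b) had been removed in \cite[Theorem 1.3]{kkms}.

\subsection{Squarefree level}
Recall that $\ell$ divides the denominator of $B_k$ exactly when $(\ell-1)\mid k$.

\begin{thm}\label{sqfree}
Let $k\ge4$ be even, $N>1$ squarefree and $\varepsilon$ any system of signs. Then the equivalences of Theorem \ref{prime} hold with $N$ in place of $p$, for every $n$ coprime to the denominator of $B_k$.
\end{thm}

In every weight, the set of excluded primes is as small as it can be.

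\begin{thm}\label{sharp}
Let $k\ge4$ be even and let $\ell$ be a prime dividing the denominator of $B_k$. Then there are a product $N$ of three distinct primes and a system of signs $\varepsilon$ such that $\ell\mid\cN_{k,N}^\varepsilon$, but no newform in $S_k^\varepsilon(N)$ is congruent to $E_{k,N}^\varepsilon$ modulo a prime above $\ell$.
\end{thm}

For composite $N$ we do not determine the exact power of these exceptional primes, even when $N$ has two prime factors.

The results for prime powers can be expressed in terms of Hecke algebras and of newforms. Put $E=E_{k,N}^\varepsilon$, and write $a_f(m)$ for the $m$th coefficient of a form $f$. Let $\T$ be the ring generated by the Hecke operators $T_m$ on $S_k^\varepsilon(N)^{\new}$, and $I$ the ideal generated by the $T_m-a_E(m)$, $m\ge1$. Fix $\overline\Q\subset\overline\Q_\ell$, normalize $v_\ell(\ell)=1$, and put $\delta_\ell(f)=\min_{m\ge1}v_\ell(a_f(m)-a_E(m))$.

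\begin{cor}\label{index}
If $k\ge4$ and $(\ell-1)\nmid k$, then $(\T/I)\otimes\Z_\ell\simeq\Z_\ell/\cN_{k,N}^\varepsilon\Z_\ell$. In this case, and also for all $k$ and $\ell$ when $N$ is prime,
$$\sum_f\delta_\ell(f)\ge v_\ell(\cN_{k,N}^\varepsilon),$$
where $f$ runs over the newforms in $S_k^\varepsilon(N)$.
\end{cor}

When $n$ is a prime greater than $k+1$, Theorem \ref{sqfree} gives the newforms predicted by Billerey-Menares \cite[Conjecture 3.2]{bime}, with the signs predicted by Kumar-Mishra \cite[Conjecture 1.1]{kumi}. Cases of these conjectures with $\ell\nmid\varphi(N)$ are proved by Deo \cite{deo} and in \cite{kumi}. As for prime powers, the index of the Eisenstein ideal on the full cuspidal space of weight two was computed by Mazur \cite{maz}, and at squarefree level, up to powers of $2$, by Ohta \cite{ohta} and Yoo \cite{yoo}. Berger-Klosin-Kramer \cite{bkk} and Hsu \cite{hsu} deduce lower bounds for the depth of congruences from such indices, and our inequality is of their type. Upper bounds in higher weight are due to Naskr\c{e}cki \cite{nas}.

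Following Deo \cite{deo}, we combine deformation theory with a finiteness theorem of Pan and the modularity theorem of Skinner-Wiles. To reach prime powers we must also control the torsion in the deformation ring. For this we deform the \emph{split} residual representation, whose lifting ring is graded, as in the theory of generalized matrix algebras of Bella\"iche-Chenevier \cite{bech}. We present this ring over local ones in the manner of B\"ockle \cite{boe}. We then locate its torsion by studying degrees in local cohomology, a technique from invariant theory (see Van den Bergh \cite{vdb}). At the Eisenstein point, every torsion element turns out to be a multiple of the constant term of $E$.

\subsection{Plan of the article}
Section \ref{pre} collects the results that we quote. In Section \ref{sec:prime} we prove Theorem \ref{prime}, assuming Theorem \ref{sqfree}. Section \ref{sec:alg} contains the commutative algebra needed for Theorem \ref{sqfree}, which is proved in Section \ref{sec:sqfree} together with Corollary \ref{index}. Section \ref{sec:sharp} proves Theorem \ref{sharp}, and Section \ref{sec:ex} gives examples.

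\section{Required Preliminaries}\label{pre}
\subsection{Notation}
We reserve $p,q,\ell$ for primes. We put $\cN=\cN_{k,N}^\varepsilon$ and $u_p=-\varepsilon_pp^{k/2-1}$, and let $r$ be the number of primes dividing $N$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $N\ell\infty$. For each $q$ we choose a decomposition group $G_q$, with inertia group $I_q$, an arithmetic Frobenius $\phi_q$, and an element $\tau_q$ generating tame inertia. The $\ell$-adic cyclotomic character is $\chi_\ell$, its reduction is $\omega$, and $\chi=\chi_\ell^{k-1}$. We fix $\sigma\in I_\ell$ such that $\omega(\sigma)$ generates $\F_\ell^\times$.

\subsection{Congruences and the Hecke algebra}
On $S_k^\varepsilon(N)^{\new}$ we have $T_p=u_p$ for $p\mid N$, so $\T$ is generated by the $T_q$ with $q\nmid N$. We say that $n$ is \emph{realized} if $n\mid\cN$ and there is a ring homomorphism $\theta:\T\to\Z/n$ with $\theta(T_q)=1+q^{k-1}$ for all $q\nmid N$. An integer is realized if and only if its prime power factors are.

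\begin{lem}\label{dual}
\begin{itemize}
\item[$(1)$] An integer $n$ is realized if and only if $f\equiv E\pmod n$ for some $f\in S_k^\varepsilon(N)^{\new}$ with integer coefficients.
\item[$(2)$] If $n$ is realized, then $\theta(I)=0$ and $\sum_f\delta_\ell(f)\ge v_\ell(n)$.
\item[$(3)$] A prime $\ell$ is realized if and only if some newform in $S_k^\varepsilon(N)$ is congruent to $E$ modulo a prime above $\ell$.
\end{itemize}
\end{lem}
\begin{proof}
For $p\mid N$ we have $a_E(p)-u_p=\alpha_p\beta_p$. Hence a congruence as in (1) or (3), read at the coefficients of index $0$, $1$ and $p$, gives $n\mid\cN$ or $\ell\mid\cN$. The homomorphism $\theta$ is then the reduction of $T\mapsto a_{Tf}(1)$.

Conversely, let $n$ be realized. The Euler factor of $E$ at $p\mid N$ is
$$\frac{1+\varepsilon_pp^{k/2}X}{(1-X)(1-p^{k-1}X)}\equiv\frac1{1-u_pX}\pmod{\alpha_p\beta_p},$$
so $\theta(T_m)=a_E(m)$ for all $m\ge1$. Lift $\theta$ to an additive map $\tilde\theta:\T\to\Z$. By the duality between cusp forms and Hecke operators, $\sum\tilde\theta(T_m)e^{2\pi imz}$ lies in $S_k^\varepsilon(N)^{\new}$. This proves (1).

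For each newform $f$, choose an index $m_f$ at which $\delta_\ell(f)$ is attained. The product $\prod_f(T_{m_f}-a_f(m_f))$ is zero in $\T\otimes\overline\Z_\ell$, and applying $\theta$ gives (2). For $n=\ell$ it follows that some $\delta_\ell(f)$ is positive, which gives (3).
\end{proof}

Thus, to prove Theorems \ref{prime} and \ref{sqfree}, we must show that the relevant prime powers dividing $\cN$ are realized.

\subsection{Galois representations}\label{gal}
Let $f$ be a newform of weight $k$ on some $\Gamma_0(M)$. Its $\ell$-adic representation $\rho_f$ is irreducible, has determinant $\chi$, and satisfies $\tr\rho_f(\phi_q)=a_f(q)$ for $q\nmid M\ell$. We use the following forms of local-global compatibility \cite{car,sai,wil}.

For $p\ne\ell$, the group $I_p$ acts trivially if and only if $p\nmid M$. It acts unipotently and non-trivially if and only if $p\,\|\,M$. In the latter case $\rho_f|_{G_p}$ is a non-split extension of $\mu$ by $\mu\chi_\ell$, with $\mu$ unramified and $\mu(\phi_p)=a_f(p)$.

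At $\ell$, the representation is crystalline if and only if $\ell\nmid M$. If so, it has an unramified quotient $\mu$ of dimension one if and only if $a_f(\ell)$ is a unit, and then $a_f(\ell)=\mu(\phi_\ell)+\ell^{k-1}\mu(\phi_\ell)^{-1}$.

We also need four deeper results. Note that $\bar\chi(\sigma)\ne1$ for odd $\ell$, because $k-1$ is odd.

\begin{thm}\label{quoted}
Let $\ell$ be odd.
\begin{itemize}
\item[$(1)$] \textup{(Skinner-Wiles \cite{skwi})} Let $\rho:G\to GL_2(\overline\Q_\ell)$ be continuous and irreducible, with determinant $\chi$, semisimplified reduction $\bar\chi\oplus1$, and $\rho|_{I_\ell}\simeq\sm{*}{*}{0}{1}$. Then $\rho\simeq\rho_f$ for a newform $f$ of weight $k$ and trivial character.
\item[$(2)$] \textup{(Pan \cite[Theorem 5.1.2]{pan})} Consider the two-dimensional pseudo-representations of $G$ that lift $\bar\chi+1$, have determinant $\chi$, and are sums of two characters on $G_\ell$. Their universal ring is finite over $\Z_\ell[[1+\ell\Z_\ell]]$, which acts through the restriction to $I_\ell$ of the character lifting $1$.
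\item[$(3)$] \textup{(Newton-Thorne \cite{neth})} If $f$ is a newform of weight at least $2$ without complex multiplication, then the Bloch-Kato Selmer group $H^1_{\mathrm f}(\Q,\ad\rho_f)$ is zero.
\item[$(4)$] \textup{(Mazur-Wiles \cite{mawi})} Suppose that $(\ell-1)\nmid k$. Let $X_\infty$ be the Galois group of the maximal unramified abelian pro-$\ell$ extension of $\Q(\mu_{\ell^\infty})$, and let $C_k$ be its largest quotient on which $G$ acts by $\chi^{-1}$. Then $\#C_k=\ell^{v_\ell(B_k/2k)}$.
\end{itemize}
\end{thm}
Part (4) is the main conjecture for the $\omega^{1-k}$-part of $X_\infty$, evaluated at $L_\ell(1-k,\omega^k)=-(1-\ell^{k-1})B_k/k$.

\section{Proof of Theorem \ref{prime}}\label{sec:prime}
Let $N=p$, and let $n>1$ be a power of $\ell$ dividing $\cN$. Then $\ell\ne p$. By Theorem \ref{sqfree}, which is proved independently below, we may assume that $k=2$ or $(\ell-1)\mid k$. As in \cite[Section 5]{kkms}, we cancel the constant term of $E$ with an auxiliary form. We first show that such a form always exists.

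\begin{lem}\label{aux}
There is $h\in M_k^\varepsilon(p)$ with coefficients in $\Z_{(\ell)}$ and $a_h(0)=1$.
\end{lem}
\begin{proof}
Let $k=2$. In the quaternion algebra ramified at $p$ and $\infty$, choose a maximal order $\mathcal O$ containing an element $\pi$ with $\pi^2=-p$. Let $h\in M_2(p)$ be the theta series of its norm form. The lattice $\mathcal O$ has discriminant $p^2$ and dual $\pi^{-1}\mathcal O$. Poisson summation therefore gives $h(-1/z)=-z^2p^{-1}h(z/p)$, that is, $h|W_p=-h$.

Now let $k=4a+6b\ge4$ with $a,b\ge0$. The form $H=(240E_4)^a(-504E_6)^b$ has integer coefficients and constant term $1$. Division by $H$ identifies $M_k(p)$ with the Riemann-Roch space of the rational divisor $Z=\lfloor j^*(\frac a3[0]+\frac b2[1728])\rfloor$ on $X_0(p)$. Let $g$ be the genus, and let $\nu_2,\nu_3$ be the numbers of elliptic points. These three numbers are not all zero, by the genus formula. So by \cite[Section 3.5]{dish},
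$$\deg Z=kg+\lfloor k/4\rfloor\nu_2+\lfloor k/3\rfloor\nu_3>2g.$$

The curve $X_0(p)$ is smooth and proper over $\Z_{(\ell)}$, with geometrically connected fibres. Its two cusps are disjoint sections exchanged by the involution $w_p$, and $e^{2\pi iz}$ is a formal parameter along $\infty$ \cite{dera}. The closure $\overline Z$ lies over $j\in\{0,1728\}$, so it misses the cusps. By the degree bound, $H^1$ of $\mathcal O(\overline Z-\text{cusps})$ vanishes on both fibres, and hence vanishes. So some section $\psi$ of $\mathcal O(\overline Z)$ takes the value $1$ at $\infty$ and $0$ at the other cusp. Both $\psi$ and $\psi\circ w_p$ have Fourier coefficients in $\Z_{(\ell)}$, and we take
$$h=\psi H+\varepsilon(\psi H)|W_p=\psi H+\varepsilon p^{k/2}(\psi\circ w_p)H(pz).\qedhere$$
\end{proof}

The form $F=E-a_E(0)h$ lies in $S_k^\varepsilon(p)$ and is congruent to $E$ modulo $n$. Let $\T'$ be the reduced ring generated by the $T_q$, $q\ne p$, on $S_k^\varepsilon(p)$. Then $T\mapsto a_{TF}(1)$ defines a ring homomorphism $\T'\to\Z/n$ sending $T_q$ to $1+q^{k-1}$. It factors through the localization of $\T'$ at a maximal ideal. If every minimal prime contained in that ideal comes from a newform, then the homomorphism factors through $\T$, and $n$ is realized.

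Suppose otherwise. Then some normalized cuspidal eigenform of level one has eigenvalues congruent to $1+q^{k-1}$ modulo a prime above $\ell$, for all $q\ne p$. By the Chebotarev density theorem this holds for $q=p$ too. In particular $k\ne2$, so $(\ell-1)\mid k$. Duality gives $g\in S_k(1)$ with integer coefficients and $a_g(m)\equiv\sigma_{k-1}(m)\pmod\ell$ for $m\ge1$. Since $v_\ell(B_k)=-1$,
$$-\frac{2k}{B_k}(E_k-g)\equiv1\pmod{\ell^s},\qquad s=2+v_\ell(2k).$$
By Serre \cite[Th\'eor\`eme 1]{ser}, the weight of a level one form congruent to $1$ modulo $\ell^s$ is divisible by $\ell^{s-1}$ if $\ell$ is odd, and by $2^{s-2}$ if $\ell=2$. In both cases $\ell^{1+v_\ell(k)}\mid k$, which is absurd. \hfill$\square$

\section{Intermezzo: Torsion in a graded ring}\label{sec:alg}
For $p\mid N$, let $\Phi_p$ and $X_p$ be $2\times2$ matrices of variables. Let $D_p$ be the quotient of the polynomial ring over $\Z_\ell$ in their entries by the $2\times2$ minors of the $2\times4$ matrix $(\Phi_p\mid X_p)$. It is flat over $\Z_\ell$, with Cohen-Macaulay fibres of dimension $5$ \cite{hoea}. In each of the two matrices, we give the upper right entry degree $1$, the lower left entry degree $-1$, and the diagonal entries degree $0$.

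Let $Q$ be a polynomial ring over $\bigotimes_pD_p$ with $g_j$ variables of degree $j$, for $j=-1,0,1$. Let $\fM$ be a homogeneous maximal ideal with residue field $\F_\ell$. Put $P=Q\otimes_{Q_0}\widehat Q_0$, where $Q_0$ is completed at $\fM\cap Q_0$. This is a graded Noetherian ring, and $P_j=\varprojlim_i(Q/\fM^i)_j$ is finite over the local ring $(P_0,\fm)$. Let $\fb$ and $\fc$ be the ideals generated by the entries and variables of degree $1$ and $-1$, respectively. Then
$$\fM P=\fm P+\fb+\fc,\qquad\fb\fc\subset\fm P.$$

We call $\cR=P/(f_1,\dots,f_e)$ a \emph{balanced presentation} if the $f_i$ are homogeneous elements, possibly zero, with
\begin{equation}\label{count}
g_{-1}+r\ \text{ of degree }-1,\quad g_0+3r\ \text{ of degree }0,\quad g_1+r-1\ \text{ of degree }1,
\end{equation}
and no others. In that case $P$ has depth $1+5r+\sum g_j=e+2$ at $\fM$.

\begin{prop}\label{torsion}
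Suppose that $\cR$ has a balanced presentation and that $R=\cR_0$ is finite over $\Z_\ell$. Let $n>1$ be a power of $\ell$ and $C$ a finite $\Z/n$-module. View $\Z/n\oplus C$ as a graded ring, with $C$ a square-zero ideal in degree $-1$. Let $\Theta:\cR\to\Z/n\oplus C$ be a graded surjection with $\Theta(X_p)=0$ and $\tr\Theta(\Phi_p)=p-1$ for all $p\mid N$. Then $\Theta$ maps the $\Z_\ell$-torsion $R_{\tors}$ into the ideal of $\Z/n$ generated by
$$\#C\cdot\prod_{p\mid N}\Theta(\Phi_{p,11}).$$
\end{prop}

The proof uses two lemmas.

\begin{lem}\label{weights}
We have $H^i_\fb(P)_j=0$ for $j>-(g_1+r)$, and $H^i_\fc(P)_j=0$ for $j<i$.
\end{lem}
\begin{proof}
Write $(\Phi_p\mid X_p)=(v_sw_t)_{s\le2,\,t\le4}$. This identifies $D_p$ with the span of the monomials $v^\mu w^\nu$ with $\mu_1+\mu_2=\nu_1+\dots+\nu_4$. Such a monomial has degree
$$\mu_1-\nu_1-\nu_3=\nu_2+\nu_4-\mu_2.$$
The \v Cech complex of $D_p$ on the generators $v_2w_1$, $v_2w_3$ of degree $-1$ is a direct sum over the Laurent monomials with $\mu_1,\nu_2,\nu_4\ge0$. Its $H^0$ is zero. Its $H^1$ is free on the monomials with $\mu_2<0$ and $\nu_1,\nu_3\ge0$, which have degree at least $1$. Its $H^2$ is free on those with $\nu_1,\nu_3<0$, which have degree at least $2$. By symmetry, the cohomology for the generators of degree $1$ is free and lies in degrees at most $-1$.

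For $\fc$, a polynomial variable of degree $-1$ contributes only an $H^1$, in degrees at least $1$. Any other variable contributes only an $H^0$, in degrees at least $0$. The same holds for $\fb$ with signs reversed. The lemma follows from the K\"unneth formula and flat base change from $Q$ to $P$.
\end{proof}

\begin{lem}\label{key}
Under the hypotheses of Proposition \ref{torsion}, every element of $R_{\tors}$ is the image of some $y\in P_0$ such that $y\fc^i\subset(f^-)$ for large $i$. Here $f^-$ is the list of equations of degree $-1$.
\end{lem}
\begin{proof}
Let $K$ be the Koszul complex of $f_1,\dots,f_e$, so that $H^0(K)=\cR$. It has a summand $K_J$ in cohomological degree $-|J|$ for each set $J$ of equations. If $J$ contains $j_\pm$ equations of degree $\pm1$, then $(K_J)_0=P_{j_--j_+}$. We take local hypercohomology and make four observations.

(i) The map $H^0_\fm(K_0)\to H^0_\fm(R)=R_{\tors}$ is onto. Indeed, the obstructions lie in $H^{i+1}_\fm(H^{-i}(K_0))$ for $i\ge1$. These groups vanish, because $H^{-i}(K_0)$ is a finite $R$-module and so has dimension at most one.

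(ii) We have $H^1_\fM(K)=0$, because $K$ has length $e$ and $P$ has depth $e+2$.

(iii) We have $R\Gamma_\fb(K)_0=0$. This follows from Lemma \ref{weights}, since $j_+<g_1+r$ by \eqref{count}. Hence also $H^0_{\fm P+\fb}(K)_0=0$.

(iv) Let $K^-\subset K$ be the Koszul complex of $f^-$. Each summand $K_J$ of $K/K^-$ has $j_--j_+<|J|$. So $H^0_\fc(K/K^-)_0=0$ by Lemma \ref{weights}, and $H^0_\fc(K^-)_0\to H^0_\fc(K)_0$ is onto.

Now consider the Mayer-Vietoris sequence
$$H^0_{\fm P+\fb}(K)_0\oplus H^0_{\fm P+\fc}(K)_0\longrightarrow H^0_\fm(K_0)\longrightarrow H^1_\fM(K)_0.$$
By (i)--(iii), every element of $R_{\tors}$ comes from $H^0_{\fm P+\fc}(K)_0$, and hence from $H^0_\fc(K)_0$. By (iv) it comes from $H^0_\fc(K^-)_0$. Each element of the image of this group in $H^0(K^-)=P/(f^-)$ is killed by a power of $\fc$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torsion}]
Let $\gamma$ be the column formed by the variables of degree $-1$ and the entries $\Phi_{p,21}$. By \eqref{count} it has the same length as $f^-$. So
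\begin{equation}\label{linear}
f^-=M\gamma+\sum_pM_pX_{p,21}
\end{equation}
for a square matrix $M$ and columns $M_p$ over $P_0$. For each entry of $M$, adjoin a variable of degree $0$ and an equation identifying it with that entry. The presentation remains balanced. We may therefore assume that the entries of $M$ are distinct variables.

The module $C$ is generated by the entries of $\Theta(\gamma)$, and $\Theta(M)\Theta(\gamma)=0$. Hence $\Theta(\det M)$ lies in the Fitting ideal of $C$, which is generated by $\#C$.

Let $\Lambda$ be the quotient of $P$ by $\fb$, $\fc$, the entries of the $X_p$, and the elements $\tr\Phi_p-p+1$. The restriction of $\Theta$ to $P_0$ factors through $\Lambda$. Put $s_p=\Phi_{p,11}$. It suffices to show that the image in $\Lambda$ of any $y$ as in Lemma \ref{key} is divisible by $\det M\cdot\prod_ps_p$.

Let $\Lambda_0$ be the completion at $\fM$ of the polynomial ring in the $g_0$ variables of degree $0$. Then $\Lambda$ is a direct factor of $\widetilde\Lambda=\Lambda_0[s_p:p\mid N]/(s_p(s_p-p+1))$. Extend the image of $y$ by zero to $\widetilde\Lambda$, and write it as
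$$y=\sum_{d\mid N}y_d\prod_{p\mid d}s_p,\qquad y_d\in\Lambda_0.$$
For $d\mid N$, let $\nu_d:\widetilde\Lambda\to\Lambda_0$ send $s_p$ to $p-1$ if $p\mid d$, and to $0$ otherwise. Let $\pi$ be a homomorphism from $\Lambda_0$ to a field $L$. We claim that
\begin{equation}\label{claim}
\pi\nu_d(y)=0\quad\text{if }d\ne N\text{ or }\pi(\det M)=0.
\end{equation}

This is clear if $\nu_d$ does not factor through $\Lambda$. If it does, apply $\pi\nu_d$ to the coefficients in \eqref{linear}, and set $X_{p,21}=0$ for $p\mid d$. Then $f^-=0$ becomes a linear system over $L$, in the unknowns $\gamma$ and $X_{p,21}$ for $p\mid N/d$. It has more unknowns than equations if $d\ne N$, and it has matrix $\pi(M)$ if $d=N$. In either case it has a non-zero solution.

Use this solution for the generators of degree $-1$, zero for those of degree $1$, and $\pi\nu_d$ on $P_0$. The image of $(\Phi_p\mid X_p)$ then has zero first row if $p\nmid d$, and is zero outside its first column if $p\mid d$. So its minors vanish, and we obtain a homomorphism $P\to L$. It kills $f^-$ but not $\fc$. It therefore kills $y$, which proves \eqref{claim}.

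Taking for $L$ the fraction field of $\Lambda_0$ gives $\nu_d(y)=0$ for $d\ne N$. By induction on $d$, we get $y_d=0$ for $d\ne N$. Next, \eqref{claim} shows that $\nu_N(y)=y_N\prod_p(p-1)$ lies in every prime ideal containing $\det M$. The ring $\Lambda_0/(\det M)$ is reduced and $\Z_\ell$-flat, since it is zero or a completion of an excellent domain of characteristic zero. Hence $\det M$ divides $y_N$.
\end{proof}

\section{Proof of Theorem \ref{sqfree}}\label{sec:sqfree}
Let $k\ge4$ and $(\ell-1)\nmid k$, and let $n>1$ be a power of $\ell$ dividing $\cN$. Then $\ell\ge5$. Also $\ell\nmid N$, because $\alpha_p\beta_p\equiv1\pmod p$. We must show that $n$ is realized.

\subsection{The graded lifting ring}
Put $\bar\rho=\diag(\bar\chi,1)$. By a \emph{lift} to a finite local $\Z_\ell$-algebra $A$ with residue field $\F_\ell$, we mean a continuous homomorphism $\rho=\sm abcd:G\to GL_2(A)$ with reduction $\bar\rho$ and determinant $\chi$. If $A$ is graded, we call the lift \emph{graded} when $a,b,c,d$ take values in degrees $0,1,-1,0$. Every lift is tame at each $p\mid N$. We put
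$$\Phi_p=u_p^{-1}\rho(\phi_p)-1,\qquad X_p=\rho(\tau_p)-1,$$
and consider two conditions.
\begin{itemize}
\item[(St)] For each $p\mid N$, the $2\times2$ minors of $(\Phi_p\mid X_p)$ vanish.
\item[(Ord)] $c(G_\ell)=0$, $d(I_\ell)=1$ and $b(\sigma)=0$.
\end{itemize}
For $\diag(\chi,1)$ we have $X_p=0$ and
\begin{equation}\label{eis}
\Phi_p=\diag(-\alpha_p,\,u_p^{-1}\beta_p).
\end{equation}
So this representation satisfies both conditions modulo $n$.

Let $(R^\square,\mathfrak n)$ be the universal ring for lifts satisfying (St). Conjugation by $\diag(z,1)$ fixes $\bar\rho$ and preserves (St). Applied to the universal lift modulo $\mathfrak n^i$, it gives a lift to a finite local subring of $(R^\square/\mathfrak n^i)[z^{\pm1}]$. This defines an action of $\mathbb G_m$, and thus a grading, on each $R^\square/\mathfrak n^i$. Put
$$\cR'=\bigoplus_j\varprojlim_i(R^\square/\mathfrak n^i)_j.$$
This ring carries the universal graded lift $\rho$ satisfying (St). Let $\cR$ be its quotient by the equations (Ord), and put $R=\cR_0$.

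\begin{lem}\label{pres}
The ring $\cR$ has a balanced presentation, in which the matrices $\Phi_p$ and $X_p$ of Section \ref{sec:alg} map to those just defined.
\end{lem}
\begin{proof}
Put $Y_p=D_p/(\tr\Phi_p-p+1,\ \tr X_p)$ and $Y=\bigotimes_pY_p$. Given (St), the two trace equations say that $\det\rho(\phi_p)=p^{k-1}$ and $\det\rho(\tau_p)=1$. So $\cR'$ is a $Y$-algebra. Over $Y_p$ we have
$$\Phi_pX_p=(p-1)X_p,\qquad X_p\Phi_p=X_p^2=0,$$
which gives the tame relation $(1+\Phi_p)(1+X_p)=(1+X_p)^p(1+\Phi_p)$. Thus any homomorphism $Y_p\to A$ with the correct reduction defines a lift of $\bar\rho|_{G_p}$.

For $j=-1,0,1$, let $V_j=\F_\ell(\bar\chi^j)$ be the graded pieces of $\ad^0\bar\rho$, and put $V_j=0$ otherwise. Consider the pairs $(z,(y_p)_{p\mid N})$ with $z\in Z^2(G,V_j)$, $y_p\in C^1(G_p,V_j)$ and $z|_{G_p}=\partial y_p$. Let $O_j$ be the space of these pairs, modulo those of the form $(\partial y,(y|_{G_p})_p)$. With coefficients in $V_j$, there is an exact sequence
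$$0\to L_j\to Z^1(G)\to\bigoplus_{p\mid N}Z^1(G_p)\to O_j\to H^2(G)\to\bigoplus_{p\mid N}H^2(G_p)\to0,$$
which defines $L_j$. The last map is onto by Poitou-Tate duality, since the place $\ell$ is omitted. By the Euler characteristic formulas, $\dim Z^1-\dim H^2$ equals $1$ for each $G_p$. For $G$ it equals $1$ if $j=0$, and $2$ if $j=\pm1$. Putting $g_j=\dim L_j$, we obtain
\begin{equation}\label{euler}
\dim O_0=g_0+r-1,\qquad\dim O_{\pm1}=g_{\pm1}+r-2.
\end{equation}

The space $L_j$ is dual to the degree $j$ part of the cotangent space of $\cR'$ relative to $Y$. Form $P$ with these $g_j$, and let $P'$ be its quotient by the $2r$ trace equations. We get a graded surjection $P'\to\cR'$ that is an isomorphism on relative cotangent spaces. Let $\mathfrak a$ be its kernel.

We bound the number of generators of $\mathfrak a$ by Mazur's obstruction argument \cite{mazdef}. Choose $i\ge2$ with $\mathfrak a\cap\fM^i\subset\fM\mathfrak a$, and put $A=\cR'/\fM^i$. A non-zero linear form on $(\mathfrak a/\fM\mathfrak a)_j$ defines a graded quotient $A'$ of $P'/\fM^i$, which is an extension of $A$ by $\F_\ell$ in degree $j$. Lift $\rho$ from $A$ to a continuous graded map $G\to GL_2(A')$ with determinant $\chi$. Its failure to be multiplicative gives a $2$-cocycle $z$. Comparing it with the local lifts defined by $Y\to A'$ gives cochains $y_p$. The resulting class in $O_j$ depends linearly on the linear form.

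If this class were zero, $\rho$ would have a graded lift to $A'$ satisfying (St) and inducing the given $Y$-algebra structure. This would give a $Y$-algebra map $A\to A'$ that is onto on relative cotangent spaces, hence onto. That is impossible, as $\#A'>\#A$. So $\dim(\mathfrak a/\fM\mathfrak a)_j\le\dim O_j$. By the graded Nakayama lemma, $\mathfrak a$ can be generated by $\dim O_j$ elements of each degree $j$.

It remains to impose (Ord). Let $C'$ be the $\cR'_0$-module generated by $c(G_\ell)$. The map $\lambda\mapsto\bar\chi^{-1}\cdot(\lambda\circ c)$ embeds the dual of $C'/\fm C'$ in $Z^1(G_\ell,V_{-1})$. By local duality and the local Euler characteristic formula,
$$\dim Z^1(G_\ell,V_{-1})=2+\dim H^0(G_\ell,\F_\ell(\omega^k))=2,$$
since $(\ell-1)\nmid k$. So $c(G_\ell)=0$ takes two equations of degree $-1$. After that, $d|_{G_\ell}$ is a character with pro-$\ell$ image. The image of inertia is procyclic, so $d(I_\ell)=1$ takes one equation of degree $0$. Finally, $b(\sigma)=0$ is one equation of degree $1$. Adding these and the $2r$ trace equations to \eqref{euler} gives \eqref{count}.
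\end{proof}

\subsection{Comparison with the Hecke algebra}
Define elements of $R$ by $t_q=\tr\rho(\phi_q)$ for $q\nmid N\ell$, and $t_\ell=d(\phi_\ell)+\ell^{k-1}d(\phi_\ell)^{-1}$.

\begin{lem}\label{hecke}
The ring $R$ is finite over $\Z_\ell$. There is a ring homomorphism $\T\to R/R_{\tors}$ sending $T_q$ to $t_q$ for all $q\nmid N$.
\end{lem}
\begin{proof}
\emph{Finiteness.} The ring $R$ is topologically generated by the $a(g)$, the $d(g)$, and the products $b(g)c(h)=a(gh)-a(g)a(h)$. Since $\rho(\sigma)=\diag(\chi(\sigma),1)$, both $a(g)$ and $d(g)$ are $\Z_\ell$-linear combinations of $\tr\rho(g)$ and $\tr\rho(\sigma g)$. So $R$ is generated by traces, and is a quotient of the ring in Theorem \ref{quoted}(2). As $d(I_\ell)=1$, it is finite over $\Z_\ell$.

\emph{Points.} Let $x:R\to L$ be a $\Z_\ell$-algebra map to a finite extension of $\Q_\ell$. Suppose that $x$ kills every $b(g)c(h)$. Then $x\circ a$ and $x\circ d$ are characters. Their values at $\tau_p$ have sum $2$ and product $1$, so both are $1$. Hence $x\circ d$ is unramified everywhere, and so trivial. The trace at $\phi_p$ then gives $1+p^{k-1}=u_p(1+p)$, which is false for $k\ge4$.

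So $x(b_0c_0)\ne0$ for some values $b_0$ of $b$ and $c_0$ of $c$. Then $b_0$ is a unit of degree one in $\cR\otimes_RL$, and this ring is $L[b_0^{\pm1}]$. Setting $b_0=1$ gives a continuous representation $\rho_x:G\to GL_2(L)$ satisfying (St) and (Ord). It is absolutely irreducible, since neither eigenline of $\rho_x(\sigma)$ is stable. By Theorem \ref{quoted}(1), $\rho_x\simeq\rho_f$ for a newform $f=f_x$.

If $V$ is an unramified $\ell$-adic representation of $G_\ell$, then $H^1(\Q_\ell,V(k-1))$ and its subspace $H^1_{\mathrm f}$ both have dimension $\dim V$, because $k>2$. Hence
\begin{equation}\label{crys}
\text{an extension of $V'$ by $V''(k-1)$, with $V',V''$ unramified, is crystalline.}
\end{equation}
By Section \ref{gal}, the level of $f$ is prime to $\ell$, and $a_f(q)=x(t_q)$ for all $q\nmid N$.

At $p\mid N$, inertia acts unipotently. It acts non-trivially, since otherwise $a_f(p)=u_p(1+p)$ would violate Deligne's bound. By (St), $\phi_p$ acts as $u_p$ on the inertia coinvariants. Thus $f$ has level $N$ and $a_f(p)=u_p$, so $f\in S_k^\varepsilon(N)^{\new}$.

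\emph{Tangent vectors.} Let $x':R\to L[\delta]/(\delta^2)$ lift $x$. The same construction gives a first-order deformation of $\rho_x$, and so a class in $H^1(G,\ad\rho_f)$. It is crystalline at $\ell$ by \eqref{crys}. For $p\mid N$, the description in Section \ref{gal} shows that $\mathrm{Hom}_{G_p}(\rho_f,\rho_f(1))=0$, so every local class at $p$ lies in $H^1_{\mathrm f}$. The form $f$ has no complex multiplication, because $\rho_f(I_p)$ is infinite. By Theorem \ref{quoted}(3) the class is zero. Since $R$ is generated by traces, $x'=x$.

It follows that $R[1/\ell]$ is reduced, so $R/R_{\tors}$ embeds in $\prod_x\overline\Q_\ell$. The eigenvalues of the $f_x$ define a homomorphism from $\T$ to this product, and it sends each generator $T_q$ to the image of $t_q$.
\end{proof}

\subsection{The Eisenstein point}
Let $C_k$ be as in Theorem \ref{quoted}(4). The corresponding extension of $\Q(\mu_{\ell^\infty})$ has Galois group $C_k\rtimes\Z_\ell^\times$ over $\Q$, where the second factor is the image of $I_\ell$. Projection to $C_k$ gives a surjective cocycle $\xi:G\to C_k$, for the action by $\chi^{-1}$, which vanishes on $I_\ell$ and on every $I_p$. Its values on $G_\ell$ are fixed by $\sigma$, so they are zero.

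Put $C=C_k/nC_k$. Then
$$\begin{pmatrix}\chi&0\\\chi\xi&1\end{pmatrix}$$
is a graded lift to $\Z/n\oplus C$ satisfying (Ord). It has $X_p=0$, and $\det\Phi_p=0$ by \eqref{eis} since $n\mid\alpha_p\beta_p$. So it also satisfies (St), and it defines a graded surjection $\Theta:\cR\to\Z/n\oplus C$ with $\Theta(\Phi_{p,11})=-\alpha_p$.

By Lemmas \ref{pres} and \ref{hecke}, Proposition \ref{torsion} applies. The numbers $\#C$ and $\#C_k$ generate the same ideal of $\Z/n$, so
$$\Theta(R_{\tors})\subset\Big(\frac{B_k}{2k}\prod_{p\mid N}\alpha_p\Big)\Z/n=0.$$
We therefore obtain a homomorphism $\T\to R/R_{\tors}\to\Z/n$. It sends $T_q$ to $\Theta(t_q)=1+q^{k-1}$ for all $q\nmid N$, so $n$ is realized. \hfill$\square$

\subsection*{Proof of Corollary \ref{index}}
Lemma \ref{dual}(2) and Theorems \ref{prime} and \ref{sqfree} give the inequality. They also show that $\T/I$, which is a quotient of $\Z$, maps onto $\Z_\ell/\cN\Z_\ell$.

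Conversely, let $k\ge4$ and $(\ell-1)\nmid k$, and suppose that $\T/I$ maps onto $\Z/n$ for a power $n>1$ of $\ell$. Then $n\mid\alpha_p\beta_p$ for all $p\mid N$, so $\ell\nmid N$. Duality gives an integral cusp form $f$ with $a_f(m)\equiv a_E(m)\pmod n$ for $m\ge1$. If $n\nmid a_E(0)$, then $(E-f)/a_E(0)\equiv1\pmod\ell$. In level prime to $\ell$ this forces $(\ell-1)\mid k$ \cite[Section 4.4]{katz}. Hence $n\mid\cN$. \hfill$\square$

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}
\subsection{The case of odd $\ell$}
The obstruction comes from cup products, as in the weight two calculations of Wake and Wang-Erickson \cite{wwe}. We use only primes $p\not\equiv0,1\pmod\ell$. Since $p^{k/2}\equiv\pm1\pmod\ell$, we may choose $\varepsilon_p$ so that $\ell\mid\alpha_p$. Then
$$v_\ell(\alpha_p)=v_\ell(p^k-1)\ge1+v_\ell(k)=-v_\ell(B_k/2k).$$
So $\ell\mid\cN$ whenever $N$ is a product of three such primes.

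\emph{Step 1: a reciprocity law.} The classes in $H^1(\Q,\F_\ell(\omega^{-1}))$ unramified outside $\ell$ form a line. Indeed, by Kummer theory over $\Q(\mu_\ell)$, this space is built from the $\omega^2$-parts of the $\ell$-units modulo $\ell$th powers and of the $\ell$-torsion of the class group. The first has dimension one. The second vanishes by the reflection theorem and Herbrand's theorem, since $B_2=1/6$. So there is a non-zero continuous $\F_\ell$-valued function $b$, unique up to a scalar, that is unramified outside $\ell$ and satisfies
$$b(gh)=b(h)+b(g)\omega(h),\qquad b(\sigma)=0.$$
On $G_p$ we have $b=x_p(\omega-1)$, where $x_p=b(\phi_p)/(p-1)$.

Let $\mathcal V_N$ be the space of pairs $(c,t)$, where $c\in Z^1(G,\F_\ell(\omega))$ vanishes on $G_\ell$, and $t:G\to\F_\ell$ is continuous with
$$t(gh)=t(g)+t(h)+b(g)c(h).$$
The possible $c$ correspond to the Kummer classes of those products of powers of the primes dividing $N$ that are $\ell$th powers in $\Q_\ell$. The space $H^1(G,\F_\ell)$ is spanned by a character $\lambda$ of conductor $\ell^2$. Hence $H^2(G,\F_\ell)=0$ by the Euler characteristic formula. So each $c$ admits a $t$, unique up to adding a multiple of $\lambda$.

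On $G_p$, the function $\eta=t-x_pc$ is a homomorphism. It is unramified, as $p\not\equiv1\pmod\ell$. Put $\eta_p(c,t)=\eta(\phi_p)$. Direct substitution shows that
$$z(g,h)=c(g)t(h)+\big(b(g)c(g)-\omega(g)t(g)\big)c(h)$$
is a $2$-cocycle with values in $\F_\ell(\omega)$. It vanishes on $G_\ell$. On $G_p$ it equals $c\cup\eta-\eta\cup c$, whose invariant is $2\ord_p(c)\eta(\phi_p)$ up to a sign independent of $p$. The local invariants sum to zero, so
\begin{equation}\label{recip}
\sum_{p\mid N}\ord_p(c)\,\eta_p(c,t)=0\qquad\text{for all }(c,t)\in\mathcal V_N.
\end{equation}

\emph{Step 2: the level.} Let $p_1$ be a prime that is a primitive root modulo $\ell^2$, so that $\lambda(\phi_{p_1})\ne0$. For each further prime $p_i$ there is $v_i=(c_i,t_i)\in\mathcal V_{p_1p_i}$ with $\ord_{p_i}(c_i)=1$ and $\eta_{p_1}(v_i)=0$. Choose $p_2$ arbitrarily.

On $\ker\omega$, the homomorphisms $b$ and $c_2$ are independent, since both are non-zero and only $c_2$ is ramified at $p_2$. Choose $g,h\in\ker\omega$ with $b(g)c_2(h)\ne b(h)c_2(g)$. Each of $\omega,b,c_2$ takes the same value at $\sigma gh$ and $\sigma hg$, but $t_2$ does not. So the open set on which $\omega\ne1$ and $t_2\ne bc_2/(\omega-1)$ is non-empty. By the Chebotarev density theorem, we may choose $p_3$ and $G_{p_3}$ with $\phi_{p_3}$ in this set. Then $\kappa:=\eta_{p_3}(v_2)\ne0$.

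Put $N=p_1p_2p_3$. The space $\mathcal V_N$ has basis $(0,\lambda),v_2,v_3$. Applying \eqref{recip} to $v_2$, $v_3$ and $v_2+v_3$ shows that $(\eta_{p_1},\eta_{p_2},\eta_{p_3})$ sends this basis to
$$(\lambda(\phi_{p_1}),*,*),\qquad(0,0,\kappa),\qquad(0,-\kappa,0).$$
So the three linear forms $\eta_p$ have no common non-zero zero, even after extension of scalars.

\emph{Step 3: no newform.} Suppose that a newform $f\in S_k^\varepsilon(N)$ is congruent to $E$. Let $\mathcal O$ be the ring of integers of the corresponding $\ell$-adic field. Put
$$\rho=\rho_f\otimes\chi_\ell\langle\chi_\ell\rangle^{-k/2}=\sm ABCD,$$
where $\langle\chi_\ell\rangle$ is the pro-$\ell$ part of $\chi_\ell$. Since $a_f(\ell)$ is a unit, we may choose the basis so that $\rho(G_\ell)$ is upper triangular and $\rho(\sigma)$ is diagonal. Then $A$ and $D$ are integral and reduce to $1$ and $\omega$, and every $B(g)C(h)$ lies in the maximal ideal. Scale the basis so that $C(G)$ generates $\mathcal O$. Then $B(G)$ generates a non-zero proper ideal $(\pi)$.

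Our choice of signs gives $u_p=\langle p\rangle^{k/2}/p$, so $\rho|_{G_p}$ has a trivial quotient. Thus the matrices $\rho(g)-1$, $g\in G_p$, have their images in a common line. As $D(\phi_p)-1$ is a unit, there is $y_p\in\mathcal O$ such that
\begin{equation}\label{line}
A-1=\pi y_pC,\qquad B=\pi y_p(D-1)\qquad\text{on }G_p.
\end{equation}
Modulo $\pi$, the function $A$ is a character of $G$ of $\ell$-power order. It therefore factors through the cyclotomic $\Z_\ell$-extension. The Galois group of that extension is generated by $\phi_{p_1}$, so $A\equiv1\pmod\pi$ by \eqref{line}.

By \eqref{line} again, the reduction of $B/\pi$ is unramified outside $\ell$. After multiplying $\pi$ by a unit, it equals $b$, and $y_p$ reduces to $x_p$. The reductions of $C$ and $(A-1)/\pi$ now form a non-zero element of $\mathcal V_N\otimes\overline\F_\ell$. By \eqref{line}, every $\eta_p$ vanishes on it. This contradicts Step 2.

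\subsection{The case $\ell=2$}
Take $N=105$, with signs such that $\varepsilon_7=-(-1)^{k/2}$ and $\varepsilon_{15}=(-1)^{k/2}$. Then $v_2(\alpha_7)=2+v_2(k)=-v_2(B_k/2k)$, and $\alpha_3,\alpha_5$ are even. So $2\mid\cN$.

First let $k=4$. The new subspace of $S_4(105)$ has dimension $12$. For $M\mid105$ with $M>3$, the trace of $W_M$ on it is $\frac12H(4M)\prod_{p\mid105/M}\big(\big(\frac{-M}p\big)-1\big)$, where $H$ is the Hurwitz class number \cite{mar}. Since $H(28)=2$, $H(60)=4$ and $H(420)=8$, the traces of $W_7,W_{15},W_{105}$ are $4,-4,4$. So the subspace on which $W_7=-1$ and $W_{15}=1$ has dimension $\frac14(12-4-4-4)=0$.

For general $k$, a newform $f$ congruent to $E$ is ordinary at $2$. We use Hida theory, for which at the prime $2$ see \cite{wil,ghku}. The ordinary stabilization of $f$ lies in a primitive family, with coefficients $A(m)$ in a domain $\mathbb I$ that is a finite extension of $\Z_2[[1+4\Z_2]]$. For every even $k'\ge4$, each specialization of $\mathbb I$ extending $[x]\mapsto x^{k'-2}$ gives the ordinary stabilization of a newform in $S_{k'}(105)$.

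For $m\in\{7,15\}$, write $-m=x_m^2$ with $x_m\in1+4\Z_2$. Then $A(m)^2=[x_m]^2$, since both sides specialize to $m^{k'-2}$ for all such $k'$. Our choice of signs gives $a_f(m)=-(-m)^{k/2-1}$, so $A(m)=-[x_m]$. A specialization of weight $4$ therefore has $m$th coefficient $m$ for $m=7,15$. It has $W_7=-1$ and $W_{15}=1$, which we have seen to be impossible. \hfill$\square$

\section{Numerical Examples}\label{sec:ex}
\begin{example}
We have $\cN_{12,7}^{+}=5\cdot181$. The congruence above $5$ was found by computation in \cite[Section 6]{kkms} and lies outside the range of Theorem \ref{old}. It now follows from Theorem \ref{prime}. Similarly $\cN_{4,127}^{-}=336=2^4\cdot3\cdot7$, so $336$ is the exact modulus of congruence between $E_{4,127}^-$ and $S_4^-(127)^{\new}$.
\end{example}

\begin{example}
Let $k=6$ and $N=11\cdot31$, with both signs equal to $-1$. Then $B_6/12=1/504$, and
$$\alpha_{11}=-1330,\quad\beta_{11}=-120,\quad\alpha_{31}=-29790,\quad\beta_{31}=-960.$$
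At each of the levels $11$ and $31$, the exact power of $5$ in the modulus is $5$. By Theorem \ref{sqfree}, at level $341$ it is $25$.
\end{example}

\end{document}
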